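\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\myparagraph}[1]{\vspace*{2mm}\noindent{\bf #1.}}

\title{A Succinct Encoding for Order-Preserving Matching\\ with Patterns of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings are an order-preserving match when their characters stand in the same relative order. Gagie, Manzini and Venturini encoded a string $S[1..n]$ in $\Oh{n\log\log n}$ bits so that the matches of a pattern of length $m\le\log^c n$ can be counted, and one of them located, in $\Oh{m}$ time. We lift the restriction on the pattern length and determine the leading constant of the space. For every bound $\ell\le n$ on $m$ and every constant $\varepsilon>0$, we answer the same queries in $\Oh{m}$ time using $(1+\varepsilon)n\log\ell+\Oh{n}$ bits, and we can also list all the matches in polylogarithmic time each. For superpolylogarithmic $\ell$ the space is $(1+o(1))n\log\ell$ bits. We prove that $(1-o(1))n\log\ell$ bits are needed just to detect a match once $\ell$ is a constant factor above $\log n/\log\log n$, while $o(n)$ bits suffice for counting when it is a constant factor below. For alphabets of size $\sigma\ge\log^{\Omega(1)}n$, the upper bounds hold with $\log\min(\ell,\sigma)$ in place of $\log\ell$. Taking $\ell=n$ gives what is, to our knowledge, the first succinct index for unrestricted order-preserving matching.
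\end{abstract}

\section{Introduction}

An encoding data structure keeps what is needed to answer a fixed family of queries and may forget the rest of its input. The first question about such a structure is how much it has to keep. The second is whether queries can stay fast when it keeps almost nothing more.

We study both questions for \emph{order-preserving pattern matching}. Strings $X$ and $Y$ of equal length \emph{match}, written $X\approx Y$, if $X[j]<X[k]\Leftrightarrow Y[j]<Y[k]$ for all $j,k$. For example, the pattern $2,3,1$ occurs twice in $5,8,2,7,9,1,4$, as $5,8,2$ and as $7,9,1$. We are given a string $S[1..n]$ over $[\sigma]=\{1,\dots,\sigma\}$ and a bound $\ell$, where $2\le\sigma,\ell\le n$. A query is a pattern $P[1..m]$ with $m\le\ell$, and $\occ$ is its number of occurrences in $S$. An arbitrary ordered alphabet is the case $\sigma=n$, after replacing characters by their ranks. Throughout,
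\[
\lambda=\min(\ell,\sigma).
\]
Gagie, Manzini and Venturini~\cite{GMV} treated $\ell=\log^c n$ for constant $c\ge1$. They count the occurrences and return one in $\Oh{m}$ time using $\Oh{n\log\log n}$ bits, and they show that this space is optimal up to a constant factor. We show that $n\log\lambda$ bits is the right bound, including its constant, and that it can be approached without giving up the query time.

Section~\ref{sec:previous} discusses earlier results and Section~\ref{sec:background} lists our tools. In Section~\ref{sec:compare} we store a single string that stands in for $S$ and show how to compare its substrings. In Section~\ref{sec:index} we turn it into an index of $n\log\lambda+o(n\log\lambda)+\Oh{n}$ bits that counts in $\Oh{m+\polylog n}$ time and lists occurrences in $\polylog n$ time each, for all $\ell$ and $\sigma$.

Section~\ref{sec:fast} contains our main result, Theorem~\ref{thm:main}. It counts and returns one occurrence in $\Oh{m}$ time using $(1+\varepsilon)n\log\lambda+\Oh{n}$ bits, provided $\sigma\ge\ell$ or $\lambda\ge\log^{\Omega(1)}n$. In the setting of~\cite{GMV} this is $(c+\varepsilon)n\log\log n$ bits. In Section~\ref{sec:report} we spend $\Oh{n\log\lambda+n\log\log n}$ bits to list all occurrences in $\Oh{m+\occ\log_\lambda^\delta n}$ time, for any constant $\delta>0$. In Section~\ref{sec:lower} we prove a lower bound of $(1-o(1))n\log\lambda$ bits and find the pattern length at which it begins to hold.

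\section{Previous Work}\label{sec:previous}

The problem is due to Kubica et al.~\cite{Kubica} and Kim et al.~\cite{Kim}, who gave algorithms that scan the text. Crochemore et al.~\cite{Crochemore} built an order-preserving suffix tree of $\Oh{n\log n}$ bits with $\Oh{m+\occ}$ query time. Gagie et al.~\cite{GMV} mention attempts to reach $n\log\sigma+o(n\log\sigma)$ bits. The best worst-case result we know in that direction is by Ganguly, Patel, Shah and Thankachan~\cite{GPST}. Their index takes $\Oh{n\log\sigma}$ bits, counts in $\Oh{(m\log\sigma+\log^2n/\log\sigma)\log n}$ time, and reports each occurrence in $\Oh{\log^2n/\log\sigma}$ time. For $\ell=n$ and $\sigma\ge\log^{\Omega(1)}n$, Theorem~\ref{thm:main} improves its space and counting time, and Theorem~\ref{thm:report} improves both of its query times within the same space. Other small indexes have average-case or experimental guarantees~\cite{DGM,KimCho}.

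For ordinary matching, Thankachan~\cite{ISA} recently kept the text in plain form and supported the suffix array by way of its inverse, in $n\log\sigma+o(n\log\sigma)+\Oh{n}$ bits overall; see~\cite{Tiny} for still smaller auxiliary space. Function inversion has been applied to substring search and to implicit sets in~\cite{CGK,Aronov}. We follow the same general plan of computing ranks from the text and inverting that map. The difficulty here is that matches of the two halves of a pattern do not combine into a match of the pattern, so the usual ways of comparing and fingerprinting substrings do not apply. From~\cite{GMV} we reuse the ideas of storing ranks within overlapping windows, of tabulating very short patterns, and of ranking short patterns with the structure of~\cite{PT}.

\section{Background}\label{sec:background}

We use the word RAM with words of $\Omega(\log n)$ bits. Pattern characters are arbitrary integers that fit in a word; we do not assume that the pattern can be sorted in linear time. Queries are deterministic and their time bounds are worst-case. We do not count their working memory, nor do we analyse construction time. We write $\log x$ for $\max(1,\log_2x)$, assume $n$ is large, and set $B=\lceil\log n\rceil$.

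\myparagraph{Binary vectors and trees}
We mark positions with binary vectors and store tries without pointers.

\begin{theorem}[\cite{RRR,NS}]\label{thm:bits}
A binary vector of length $N$ with $k$ ones can be stored in $\log\binom Nk+\Oh{N\log\log N/\log N}$ bits with constant-time rank and select. An ordered tree with $N$ nodes can be stored in $\Oh{N}$ bits so that a node's preorder number, degree, $j$th child and range of leaves are found in constant time.
\end{theorem}

\myparagraph{Perfect hashing}
A minimal perfect hash function maps $N$ given keys bijectively to $[N]$. It is monotone if it maps each key to its rank.

\begin{theorem}[\cite{HT,BBPV}]\label{thm:hash}
For $N$ keys of $u=\Oh{\log n}$ bits there are a minimal perfect hash function of $\Oh{N+\log u}$ bits and a monotone one of $\Oh{N\log u+\log n}$ bits, both evaluated in constant time.
\end{theorem}

Adding an array to the first gives a \emph{static function}. It returns a $v$-bit value for each of the $N$ keys in constant time and takes $\Oh{Nv+\log u}$ bits.

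\myparagraph{Inverting permutations}
The next result places shortcuts along the cycles of a permutation, an idea that goes back to Hellman~\cite{Hellman}.

\begin{theorem}[\cite{MRRR}]\label{thm:invert}
For a permutation $\pi$ of $[N]$ and any $t\ge1$, there is a structure of $\Oh{N+(N/t)\log N}$ bits that finds $\pi^{-1}(r)$ with $\Oh{t}$ evaluations of $\pi$ and $\Oh{t}$ further time.
\end{theorem}

\myparagraph{Small sets}
This is how we rank the characters of short strings.

\begin{theorem}[\cite{PT}]\label{thm:small}
A set of $\polylog n$ word-sized integers can be maintained under insertions and rank queries in constant time per operation.
\end{theorem}

\section{An Encoding for Comparing Substrings}\label{sec:compare}

For a character $x$ and a string $Y$, let $\rk(x,Y)=|\{k:Y[k]<x\}|+|\{k:Y[k]\le x\}|$. As $x$ grows, this number increases exactly when $x$ reaches or leaves a character of $Y$. Hence, whenever $Y\approx Y'$,
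\begin{equation}\label{eq:extend}
Yx\approx Y'x'\iff\rk(x,Y)=\rk(x',Y')\iff xY\approx x'Y'.
\end{equation}
Define the string of \emph{symbols} $E(X)$ by $E(X)[k]=\rk(X[k],X[1..k-1])$. Then $X\approx X'$ if and only if $E(X)=E(X')$, and $E$ maps prefixes to prefixes. If $X$ has $d$ distinct characters, $E(X)$ can be extended by at most $2d+1$ different symbols. For $|X|\le\polylog n$ we can compute $E(X)$ in $\Oh{|X|}$ time by Theorem~\ref{thm:small}: we replace the characters by their ranks and then insert the pairs (rank, position) from left to right.

Following~\cite{Kubica,Kim}, we describe a symbol by \emph{witnesses}. If $X[k]$ occurs in $X[1..k-1]$, the witness of $k$ is one such occurrence. Otherwise its witnesses are positions of the next smaller and next larger characters in $X[1..k-1]$, where these exist. If $P[1..k-1]\approx X[1..k-1]$, then comparing $P[k]$ with the characters of $P$ at those positions tells us whether $E(P)[k]$ is smaller than, equal to or larger than $E(X)[k]$. Once $X$ is stably sorted, we get all its witnesses in linear time by deleting its positions, last to first, from the sorted linked list. We can then \emph{compare} $P$ with $X$ in linear time, that is, find the longest common prefix and the lexicographic order of $E(P)$ and $E(X)$.

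\begin{lemma}\label{lem:V}
There is a string $V[1..n']$, with $n\le n'\le2n$, over an alphabet of size $\sigma'=\Oh{\lambda\log\lambda}$, that takes $n\log\lambda+\Oh{n\log\log\lambda}$ bits and has the following property. There is an increasing map $i\mapsto i'$, computable and invertible in constant time, such that for $m\le\ell$ the substring $S[i..i+m-1]$ exists if and only if $V[i'..i'+m-1]$ does, and then the two match.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil\log\ell\rceil$. If $\sigma\le(\kappa+1)\ell$, take $V=S$. Otherwise $\lambda=\ell$. For $j=0,1,\dots$, let chunk $j$ be the $(\kappa+1)\ell$ characters of $S$ starting at $j\kappa\ell+1$. We stop with the first chunk that reaches the end of $S$, and truncate it there. Replace each character by its rank among the distinct characters of its chunk, and concatenate the chunks. If $j$ is the last chunk starting at or before $i$, set $i'=i+j\ell$. That chunk contains $S[i..\min(i+\ell-1,n)]$, which gives the property. The space is at most $n(1+1/\kappa)\lceil\log((\kappa+1)\ell)\rceil$ bits.
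\end{proof}

Everything else is added to $V$. We first show that any order we can test can be stored in a constant number of bits per element.

\begin{lemma}\label{lem:order}
Suppose two elements of a total order on $[N]$, with $n\le N\le2n$, can be compared in time $T$. With $\Oh{n}$ bits we can find the $r$th smallest element in $\Oh{T\log^3n}$ time.
\end{lemma}

\begin{proof}
Cut the sorted sequence into buckets of $B$ elements. For each bucket store its first element and a minimal perfect hash function, in $\Oh{B}$ bits. If $i$ is in bucket $j$, let $\pi(i)$ be $(j-1)B$ plus the hash of $i$ in that bucket. This is a permutation of $[N]$, and binary search evaluates it in $\Oh{T\log n}$ time. Apply Theorem~\ref{thm:invert} with $t=B$. To answer a query, we recover the bucket containing rank $r$ by $B$ inversions and sort it.
\end{proof}

\begin{lemma}\label{lem:count}
With $\Oh{n+n\log\lambda/\log\log n}$ more bits we can count the characters smaller than a given value in any substring of $V$ in $\polylog n$ time.
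\end{lemma}

\begin{proof}
Let $J$ be least with $B^J\ge\sigma'B$, so $J=\Oh{1+\log\lambda/\log\log n}$. For the prefixes of $V$ whose length is a multiple of $B^J$ we store all $\sigma'$ answers, in $\Oh{n}$ bits altogether. For each $j<J$ we apply Lemma~\ref{lem:order} to the positions $k$ ordered by $(\lceil k/B^j\rceil,V[k],k)$. This gives access to each aligned block of length $B^j$ in sorted order, so we can count within the block by binary search. Every prefix of $V$ consists of a stored prefix and fewer than $B$ blocks of each length $B^j$. A substring is a difference of two prefixes.
\end{proof}

Thus we can compute $\rk(x,Y)$ for a substring $Y$ of $V$ in $\polylog n$ time. Binary searches over values and positions give, in the same time, the witnesses of any one position in a substring. The next lemma adapts the difference covers of~\cite{BK,BGSV}.

\begin{lemma}\label{lem:lce}
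With $\Oh{n}$ more bits we can find the longest common prefix and the order of $E(V[i..n'])$ and $E(V[j..n'])$ in $\polylog n$ time.
\end{lemma}

\begin{proof}
Sample the positions whose residue modulo $B^2$ is smaller than $B$ or a multiple of $B$. There are $\Oh{n/B}$ of them. We store the lexicographic ranks of their encoded suffixes and a range-minimum tree over the common prefix lengths of neighbours. This answers the query for sampled positions.

Given $i$ and $j$, write $j-i\equiv aB-c\pmod{B^2}$ with $0\le c<B$, and choose $0\le d<B^2$ with $i+d\equiv c$. Then $i+d$ and $j+d$ are both sampled, if they lie in $V$. Applying~\eqref{eq:extend} from right to left, $V[i..i+e-1]\approx V[j..j+e-1]$ holds if and only if
\begin{itemize}
\item either $e\le d$, or the encoded suffixes at $i+d$ and $j+d$ share $e-d$ symbols; and
\item $\rk(V[i+k],V[i+k+1..i+e-1])=\rk(V[j+k],V[j+k+1..j+e-1])$ for $0\le k<\min(d,e)$.
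\end{itemize}
We test this with Lemma~\ref{lem:count}, binary search for the largest $e$, and compute the next symbol of each suffix.
\end{proof}

To avoid sorting a long pattern, we will sort the text instead.

\begin{lemma}\label{lem:sort}
With $\Oh{n(\log\log\lambda)^2}$ more bits we can stably sort any substring of $V$ of length $m\ge\log n$ in $\Oh{m}$ time.
\end{lemma}

\begin{proof}
For each $M=2^{2^j}$ with $\log n\le M\le\sigma'$, cover $V$ by blocks of length $2M$ starting every $M$ positions. Store a monotone minimal perfect hash function on the distinct characters of each block. Each of the $\Oh{\log\log\lambda}$ values of $M$ costs $\Oh{n\log\log\lambda}$ bits. Given $m$, take the least $M=2^{2^j}\ge m$, so that $M<m^2$. If $M>\sigma'$, the characters are already smaller than $m^2$. Otherwise the substring lies in one block, and we replace its characters by their ranks there, which are at most $2m^2$. In both cases radix sort takes $\Oh{m}$ time.
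\end{proof}

\section{Adding a Succinct Index}\label{sec:index}

For $i\in[n]$, \emph{suffix $i$} means $E(V[i'..n'])$. Let $R[1..n]$ list the positions $i$ in lexicographic order of their suffixes, and let $\rho=R^{-1}$. By Lemma~\ref{lem:V}, a pattern of length at most $\ell$ occurs at $i$ exactly when $E(P)$ is a prefix of suffix $i$. Its occurrences therefore form an interval of $R$, the \emph{interval of $P$}. By Lemmas~\ref{lem:order} and~\ref{lem:lce}, $\Oh{n}$ more bits give any entry of $R$ in $\polylog n$ time. It remains to find the interval.

\myparagraph{Searching phase}
We use the blind search of Ferragina and Grossi~\cite{FG}, with witnesses as edge labels. Call the suffixes of ranks $1,q+1,2q+1,\dots$ \emph{samples}.

\begin{lemma}\label{lem:blind}
For $L\le\ell$ and $q\ge1$ there is a structure of $\Oh{n+(n/q)\log L}$ bits that, given $P$ with $m\le L$, returns the rank of a sample having a longest common prefix with $E(P)$. If it is then told the result of comparing $P$ with that sample, it returns how many samples are smaller than $E(P)$ and how many begin with $E(P)$. The time is $\Oh{m+\log^2n}$, or $\Oh{m}$ if $E(P)$ is given.
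\end{lemma}

\begin{proof}
Truncate the samples to $L$ symbols, append an end marker smaller than every symbol, and store the shape of their compacted trie. Equal strings share a leaf, and a binary vector maps leaves to ranges of samples. Each node stores its string depth and which of its children has the most leaves (the heavy child). Each edge stores its first symbol and that symbol's witnesses. A static function maps a node and a symbol to the index of the corresponding child. Every field takes $\Oh{\log L}$ bits.

At a node of depth $e<m$ we follow the edge whose first symbol is $E(P)[e+1]$. We stop when there is no such edge or the depth is at least $m$, and return the first sample below the last node. If $E(P)$ is given, a step takes constant time. Otherwise we test the heavy edge by its witnesses and, if that fails, binary search the edges in the same way. After a binary search we stop or enter a non-heavy child, so there are $\Oh{\log n}$ of them.

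Let $d$ be the maximum length of a common prefix of $E(P)$ and a sample, and let $z$ be the highest node of depth at least $d$ on the path spelled by that prefix. All tests above $z$ are accurate, so the descent enters the subtree of $z$. Every sample there attains $d$, which proves the first claim.

The comparison reveals $d$, and we descend again to $z$. If $d=m$, the samples beginning with $E(P)$ are those below $z$. If $d<m$ and $z$ is deeper than $d$, all samples below $z$ compare with $E(P)$ as the returned one does. Otherwise $z$ has depth $d$, and we place $E(P)$ among its $\Oh{m}$ children by a binary search whose tests are accurate.
\end{proof}

\myparagraph{Verification phase}
Apply Lemma~\ref{lem:blind} with $L=\ell$ and $q=B$, which takes $\Oh{n}$ bits. We can compare $P$ with any suffix in $\Oh{m+\polylog n}$ time by sorting the corresponding substring of $V$, with Lemma~\ref{lem:sort} or, if it is shorter than $\log n$, directly. If some sample begins with $E(P)$, we have an occurrence.

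Otherwise all occurrences lie among fewer than $B$ known ranks. We retrieve these entries of $R$ and drop those with fewer than $m$ symbols. We then eliminate candidates one at a time, in $\polylog n$ time each. Take two candidates $i$ and $j$, and let $e$ be the length of the common prefix of their suffixes. If $e\ge m$, drop either. If $e<m$, test $P[e+1]$ against the witnesses of symbol $e+1$ of suffix $i$; drop $j$ if the test reports equality and drop $i$ otherwise. If $P$ occurs at $i$ or at $j$, the test is accurate and that occurrence is kept. Hence, if $P$ occurs at all, it occurs at the survivor, and one more comparison decides this.

Given an occurrence, we binary search $R$ on both sides of it for the suffixes that share $m$ symbols with it, using Lemma~\ref{lem:lce}. We have proved the following.

\begin{theorem}\label{thm:slow}
There is an absolute constant $C\ge1$ such that, for all $\ell$ and $\sigma$, we can encode $S$ in
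\[
n\log\lambda+\Oh{n(\log\log\lambda)^2+\frac{n\log\lambda}{\log\log n}}
\]
bits, find the interval of any pattern with $m\le\ell$ in $\Oh{m+\log^Cn}$ time, and find any entry of $R$ in $\Oh{\log^Cn}$ time.
\end{theorem}

\section{Reaching $\Oh{m}$ Query Time}\label{sec:fast}

We now remove the additive term from the query time.

\begin{theorem}\label{thm:main}
Let $\varepsilon,\gamma>0$ be constants, and suppose $\sigma\ge\ell$ or $\lambda\ge\log^\gamma n$. We can encode $S[1..n]$ in $(1+\varepsilon)n\log\lambda+\Oh{n}$ bits so that, given $P[1..m]$ with $m\le\ell$, we can count its order-preserving occurrences and return one of them, if any, in $\Oh{m}$ time. We can list all of them in $\Oh{m+\occ\cdot\polylog n}$ time. If $\log\lambda=\omega(\log\log n)$, the same times are achieved with $(1+o(1))n\log\lambda$ bits.
\end{theorem}

Theorem~\ref{thm:slow} already takes $\Oh{m}$ time when $m\ge\log^Cn$. At the other extreme, let $m_0=\log n/(3\log\log n)$. For $m\le m_0$ there are at most $(2m)^m\le n^{1/3}$ possible strings $E(P)$, and we tabulate the interval and one occurrence for each, in $o(n)$ bits. So only the lengths $m_0<m\le L$ remain, where $L=\min(\ell,\lceil\log^Cn\rceil)$. For these we need the following operation, which we call a \emph{probe}.

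\begin{lemma}\label{lem:probe}
Let $0<\eta<1$ be a constant. Suppose we have the string of Lemma~\ref{lem:V}, built for some length bound at least $L$, and that it has $\Oh{\log\log n}$ bits per character. Then $\Oh{\eta n\log\log n}$ more bits suffice, with an absolute hidden constant, for the following. Given $r$ and $m\le L$, in $\Oh{m+m_0}$ time we find a position $j$ such that suffixes $j$ and $R[r]$ are equal after truncation to $m$ symbols.
\end{lemma}

The proof takes the next four paragraphs. We will compute $\rho$ with word parallelism and then invert it. Let $h=\lceil\log^\eta n\rceil$, and let $K$ be least with $h^K\ge L^2\log n$. Thus $K=\Oh{1}$ and $h^K\le\polylog n$. Choose $b=\Theta(m_0)$ so that $b$ characters fit in $\frac15\log n$ bits, and let $t=\lceil K\log n/(\eta\log\log n)\rceil=\Oh{b}$.

Consider the uncompacted trie of all suffixes truncated to $L$ symbols. A node $x$ represents a class of matching substrings of $S$ of length $|x|$. Their occurrences form an interval of $R$, which starts at $\first(x)$ and whose length is the \emph{size} of $x$. For $1\le k\le K$, let $x_k(i)$ be the highest node of size less than $h^k$ on the path of suffix $i$, if there is one.

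\myparagraph{Fingerprinting the nodes $x_k(i)$}
Fix $k$, and let $f(i)$ be the depth of the lowest node of size at least $h^k$ on the path of suffix $i$. Deleting the first character of a string cannot reduce its number of occurrences, so $f(i+1)\ge f(i)-1$. Therefore
\[
e_k(i)=\min(i+f(i)+1,\ i+L,\ n+1)
\]
is nondecreasing, and $x_k(i)$, when it exists, is the node of $S[i..e_k(i)-1]$. As in Sadakane's representation of common prefix lengths~\cite{Sadakane}, we mark the increasing values $i+e_k(i)$ in a vector of $\Oh{n}$ bits and read $e_k(i)$ with a select query.

We use a two-variable analogue of Karp--Rabin fingerprints~\cite{KR}. Fix a prime $p=n^{\Oh{1}}$ larger than $2L(nL+1)^2$, and put
\[
\Phi(X)=\sum_{u,v\,:\,X[u]<X[v]}\alpha^u\beta^v\bmod p .
\]
Matching strings give the same polynomial in $\alpha$ and $\beta$. Non-matching strings of equal length at most $L$ give different polynomials of degree at most $2L$, which agree at a random point with probability at most $2L/p$. The trie has at most $nL+1$ nodes, so we can fix $\alpha$ and $\beta$ such that the \emph{fingerprint} $(|X|,\Phi(X))$ distinguishes all of them.

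Group the positions $i$ by the value $\lfloor(i+e_k(i))/t\rfloor$. The \emph{core} of a group is the intersection, possibly empty, of its ranges $[i,e_k(i)-1]$. Both endpoints are nondecreasing, so each range has fewer than $t$ positions outside the core. We store the endpoints and the value of $\Phi$ for every core. Over all $k$ this takes $\Oh{K(n/t)\log n}=\Oh{\eta n\log\log n}$ bits.

To compute $\Phi(X)$ for $X=S[i..e_k(i)-1]$, cut the core and the parts on either side of it into pieces of at most $b$ characters. The pairs $(u,v)$ inside the core contribute the stored value times a power of $\alpha\beta$. Any other ordered pair of pieces contributes a value that depends only on their contents, times a power of $\alpha$ and a power of $\beta$. We tabulate these values and powers in $o(n)$ bits. There are $\Oh{(1+t/b)(1+|X|/b)}$ such pairs. We thus obtain the fingerprint of $x_k(i)$ in $\Oh{1+|x_k(i)|/b}$ time. One lookup per piece in a similar table gives its last symbol within the same time.

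\myparagraph{Computing ranks}
Let $\mu(i)=|x_K(i)|$ if $\rho(i)$ is a multiple of $h$, and $\mu(i)=|x_1(i)|$ otherwise; set $\mu(i)=\infty$ if the node in question does not exist. We show how to compute $\rho(i)$ in $\Oh{1+\mu(i)/b}$ time when $\mu(i)$ is finite.

Each node $x_K(i)$ is a child of a node of size at least $h^K$. There are at most $n/h^K$ such parents at each depth, each with at most $2L$ children. So there are at most $2nL^2/h^K\le2n/\log n$ different nodes $x_K(i)$, and a static function of $\Oh{n}$ bits maps their fingerprints to $\first(x_K(i))$. It remains to find the offset $\rho(i)-\first(x_K(i))<h^K$.

When $\rho(i)$ is a multiple of $h$, we mark $i$ and store the offset, for $\Oh{n+(n/h)\log\log n}$ bits in total. When $x_1(i)=x_K(i)$, the offset is smaller than $h$ and we store it too.

In the remaining case let $x=x_1(i)$, let $c$ be its last symbol, and let $z$ be its parent. The size of $z$ lies in $[h^k,h^{k+1})$ for some $1\le k<K$. Let $y=x_{k+1}(i)$, which is $z$ or an ancestor of $z$ and has size in the same range. The nodes of size at least $h^k$ in the subtree of $y$ form a tree $T_y$ that contains $z$ and has fewer than $h$ leaves.

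The interval of $z$ contains $\first(x)$ and has length at least $h$. It therefore contains one of $h\lfloor\first(x)/h\rfloor$ and $h\lceil\first(x)/h\rceil$. Choose one that it contains, depending only on $x$, call it $s$, and let a bit $\theta$ record the choice. Note that $|\rho(i)-s|<2h$. For each pair $(y,s)$ fix a leaf $a$ of $T_y$ at or below the lowest node of $T_y$ whose interval contains $s$. Then $z$ is on the path from $y$ to $a$, and $x$ hangs off that path. Say that $x$ is on the \emph{right} if its interval comes after that of $a$, and on the \emph{left} otherwise. Define
\[
\text{the \emph{type} of $i$}=(y,a,\text{side},\theta),\qquad
\text{the \emph{key} of $i$}=\begin{cases}(|z|,c)&\text{on the left,}\\(L-|z|,c)&\text{on the right.}\end{cases}
\]
We read keys as $\Oh{\log L}$-bit integers, ordered lexicographically.

Within one type the key determines $x$, and increasing keys list the nodes $x$ from left to right. Since $\theta$ is fixed within a type, $s$ is a nondecreasing function of the key. So, for each type and each $s$, the range from the smallest to the largest key giving $s$ contains no key of that type giving another value. Split each such range into $\Oh{\log L}$ dyadic intervals, and let the \emph{name} of $i$ be its type together with the dyadic interval containing its key. (This is a variant of the prefix bucketing in~\cite{BBPV}.)

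A given $s$ arises with at most $4K$ types: there are at most $K$ choices of $y$, and $y$ and $s$ fix $a$. Hence there are $\Oh{K(n/h)\log L}$ names. A name determines $s$ and $y$, and $y$ determines its ancestor $x_K(i)$. We store a static function from names to $s-\first(x_K(i))$, representing $y$ by its fingerprint and $a$ by its index among the leaves of $T_y$. Its values have $\Oh{\log\log n}$ bits, so it takes $o(n)$ bits.

At position $i$ we store which case applies, $k$, the index of $a$, the side, $\theta$, the logarithm of the length of the dyadic interval, and $\rho(i)-s$. This is $\Oh{\log h+\log K+\log\log L}=\Oh{\eta\log\log n}$ bits. From these, the fingerprints of $x_K(i)$ and $y$, and the values $|z|=|x_1(i)|-1$ and $c$, we form the name and obtain $\rho(i)$. All the substrings we read have length at most $\mu(i)$, which gives the claimed time.

\myparagraph{Inverting one scale at a time}
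Inverting $\rho$ directly could lead us through positions whose $\mu$ is much larger than $m$. We therefore give position $i$ the \emph{scale} $\lceil\log\mu(i)\rceil$ and treat the $\Oh{\log L}$ finite scales separately. We store the scale of $R[r]$ for every $r$. For each finite scale we store two binary vectors, marking its members by position and by rank. By Theorem~\ref{thm:bits} and the concavity of the logarithm, all this takes $\Oh{n\log\log L}$ bits.

If scale $j$ has $n_j$ members, then selecting in its first vector, applying $\rho$ and ranking in its second vector is a permutation of $[n_j]$. It is evaluated in $\Oh{1+2^j/b}$ time. We apply Theorem~\ref{thm:invert} to each of these permutations with parameter $t$, using $\Oh{n+(n/t)\log n}=\Oh{\eta n\log\log n}$ bits in total. If $R[r]$ has scale $j$, we can now find it in $\Oh{t(1+2^j/b)}=\Oh{b+2^j}$ time.

\myparagraph{Answering a probe}
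We store $R[r]$ explicitly if $r$ is a multiple of $h^K$ or if its suffix has fewer than $L$ symbols. For every other $r$, let $H=h^K$ if $r$ is a multiple of $h$, and $H=h$ otherwise. We store one bit saying which of the at most two multiples of $H$ in $[n]$ adjacent to $r$ has the suffix with the longer common prefix with suffix $R[r]$. All this takes $\Oh{n}$ bits.

Given $r$ and $m$, we return $R[r]$ if it is stored. If its scale is at most $\lceil\log m\rceil$, we compute it in $\Oh{b+m}$ time. Otherwise $\mu(R[r])>m$, so the node at depth $m$ on its path has size at least $H$. That node's interval contains a multiple of $H$ adjacent to $r$, and the stored bit points to one. We move there, which preserves the first $m$ symbols, and repeat. After at most two moves we are at a multiple of $h^K$. This proves Lemma~\ref{lem:probe}.\qed

\myparagraph{Query algorithm}
For $m_0<m\le L$ we add the structure of Lemma~\ref{lem:blind} with $q=\lceil1/\eta\rceil$, in $\Oh{\eta n\log\log n}$ bits. We compute $E(P)$, search, probe the returned rank, and compare $P$ with the substring at the position found. The second part of Lemma~\ref{lem:blind} then confines each end of the interval of $P$ to $q+1$ ranks. We probe all these ranks and compare each result with $P$. This gives the interval, and any result that matches is an occurrence. There are $\Oh{1}$ probes and comparisons, so the time is $\Oh{m}$. To list all occurrences, for any $m$, we read the interval with Theorem~\ref{thm:slow}.

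\myparagraph{Space}
Theorem~\ref{thm:slow} uses at most $(1+\varepsilon/2)n\log\lambda+\Oh{n}$ bits. If $\ell\le m_0$, we add only the table. Otherwise our hypothesis lets us assume $\lambda\ge\log^\gamma n$, since $\sigma\ge\ell>m_0$ implies $\lambda\ge\log^{1/2}n$. There are two ways to apply Lemma~\ref{lem:probe}.

The first is to build a second string by Lemma~\ref{lem:V}, with $L$ in place of $\ell$, and take $\eta=1/2$. This works for every $\lambda$ and adds $\Oh{n\log\log n}$ bits, with an absolute constant. That is at most $(\varepsilon/2)n\log\lambda$ if $\lambda\ge\log^{c}n$ for a large enough constant $c$ depending on $\varepsilon$. It is $o(n\log\lambda)$ if $\log\lambda=\omega(\log\log n)$.

If instead $\lambda<\log^cn$, then $V$ itself has $\Oh{\log\log n}$ bits per character and no second string is needed. We choose $\eta$ so small that the added space is at most $(\varepsilon\gamma/2)n\log\log n\le(\varepsilon/2)n\log\lambda$. This proves Theorem~\ref{thm:main}.\qed

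\section{Reporting Faster}\label{sec:report}

If we give up the leading constant, occurrences can be listed much faster.

\begin{theorem}\label{thm:report}
For all $\ell$ and $\sigma$ and any constant $\delta>0$, we can encode $S$ in $\Oh{n\log\lambda+n\log\log n}$ bits so that, for $m\le\ell$, we can count the occurrences of $P$ in $\Oh{m}$ time and list them in $\Oh{m+\occ\log_\lambda^\delta n}$ time.
\end{theorem}

Section~\ref{sec:fast} finds the interval of $P$ in $\Oh{m}$ time within this space, so we need only faster access to $R$. We use the levels of the compressed suffix array of Grossi and Vitter~\cite{GV}, with a new way of stepping backward. The sampling of trie nodes is in the spirit of~\cite{RNO}.

\begin{lemma}\label{lem:jump}
Let $D\le\log_\lambda n$. Sort the $N$ positions $i\equiv1\pmod D$ of $V$ by $E(V[i..n'])$. With $\Oh{n\log\lambda+n\log\log n}$ bits we can map the rank of any such $i>D$ to the rank of $i-D$ in constant time.
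\end{lemma}

\begin{proof}
Consider the uncompacted trie of these $N$ strings, with end markers, and identify its leaves with ranks. Sample the first leaf, the last leaf and every $B^2$th leaf. \emph{Mark} the lowest common ancestor of each pair of consecutive samples. The \emph{anchors} of a marked node are its first leaf, its last leaf, and the samples of the pairs for which it was marked. A node has $\Oh{\sigma'}$ children and hence $\Oh{\sigma'}$ anchors. We store all the lists of anchors, in $\Oh{1+N/B^2}$ words.

Every leaf is within $B^2$ of an anchor of its lowest marked ancestor $v$. Indeed, the leaf lies between two consecutive samples. Either $v$ was marked for this pair, or $v$ lies strictly below their common ancestor. In the second case $v$ misses one of the two samples, so its first or last leaf lies between them. It therefore suffices to find $v$ for the leaf of $i-D$, given the leaf of $i$.

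Let an internal node represent the substring $X=YZ$, where $|Y|=\min(D,|X|)$. Its \emph{link} is the node of $Z$, which belongs to the same trie. Its \emph{colour} consists of the number of distinct characters in $Z$ and, for each character of $Y$, its rank among the distinct characters of $X$ and whether it occurs in $Z$. A colour takes $\Oh{D\log\lambda}=\Oh{\log n}$ bits. Colour and link together determine the node.

The link of $v$ is an ancestor of the leaf of $i$. We claim that it is the lowest such link among the marked nodes with the colour of $v$. If $|Y|<D$, then $v$ is the only node of its colour. Otherwise $v$ represents $YZ$, where $Y=V[i-D..i-1]$ and $Z$ is a prefix of $V[i..n']$. Suppose a marked node $u$ of the same colour had as its link the node of a longer prefix $Z'$ of $V[i..n']$. Then $Z$ and $Z'$ have equally many distinct characters, and so the same ones. It follows that $YZ'$ has the colour of $v$, and so $u$ is the node of $YZ'$. This is a lower marked ancestor of the leaf of $i-D$, a contradiction.

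For a colour with $k$ marked nodes, the leaves split into $\Oh{k}$ ranges on each of which the lowest link of that colour is fixed. Split each range into $\Oh{\log n}$ dyadic intervals. A static function of $\Oh{N+\log^2n}$ bits maps a colour and such an interval to the list of anchors of the corresponding node. At the rank of $i$ we store the colour of $v$, the logarithm of the length of the dyadic interval containing that rank, the index of the anchor, and the offset from it. This is $\Oh{D\log\lambda+\log\log n}$ bits for each of the $N=\Oh{n/D}$ ranks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:report}]
Let $g=1+\lceil\log_\lambda^\delta n\rceil$, and let $J=\Oh{1}$ be least with $g^J\ge\log_\lambda n$. Level $j$ consists of the positions of $V$ congruent to $1$ modulo $g^j$, sorted by their encoded suffixes. Level $J$ is stored explicitly, in $\Oh{n\log\lambda}$ bits. For $j<J$ we store Lemma~\ref{lem:jump} with $D=g^j$, and a binary vector marking the members of level $j+1$. One more vector marks in level $0$ the positions of the form $i'$, and selecting in it converts a rank of $R$ into a rank of level $0$. In each level, fewer than $g$ backward steps lead to a member of the next. At level $J$ we read the position, add the distance travelled, and map the result back to $S$. This takes $\Oh{gJ}$ time.
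\end{proof}

\section{Space Lower Bound}\label{sec:lower}

The leading term $n\log\lambda$ is needed as soon as the possible patterns outnumber the positions of $S$ by a polynomial factor. This sharpens the $\Omega(n\log\log n)$ bound of~\cite{GMV}.

\begin{theorem}\label{thm:lower}
Let $\gamma>0$ be a constant and let $\lambda\to\infty$ with $n$. If $\ell\log\lambda\ge(1+\gamma)\log n$, then any encoding that decides whether a pattern of length at most $\ell$ occurs needs $(1-o(1))n\log\lambda$ bits for some $S\in[\sigma]^n$. If $\ell\log\lambda\le(1-\gamma)\log n$, then $\Oh{n^{1-\gamma}\log n}$ bits suffice to count and to return one occurrence in $\Oh{m}$ time.
\end{theorem}

\begin{proof}
For the second claim, a pattern with more than $\sigma$ distinct characters cannot occur. In any other pattern we replace the characters by their ranks, using Theorem~\ref{thm:small}, and get a string in $[\lambda]^m$. We tabulate the answers for all of these at most $2\lambda^\ell$ strings.

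For the first claim we may assume $\ell\le n/\log n$. Lowering $\ell$ to this value preserves the hypothesis and changes $\log\lambda$ by a factor $1-o(1)$. Let $a=\lfloor\lambda/\log\lambda\rfloor$. Let $\mathcal F$ consist of the strings in $[a]^n$ with $S[i]=j$ whenever $i\equiv j\pmod\ell$ and $1\le j\le a$; the other positions are \emph{free}. Only $o(n)$ positions are not free, so $\log|\mathcal F|=(1-o(1))n\log\lambda$.

Every length-$\ell$ substring of a string in $\mathcal F$ contains all $a$ characters. Two strings over $[a]$ that contain all $a$ characters match only if they are equal. By querying all such patterns of length $\ell$, we therefore recover from the encoding the set of length-$\ell$ substrings of $S$.

Call $i$ \emph{repeated} if $S[i..i+\ell-2]$ also appears, exactly, at another position. Choose $S\in\mathcal F$ uniformly and reveal it from left to right. For two given substrings of length $\ell-1$ to be equal, each free character of the later one must equal a character already revealed. This has probability at most $a^{-(\ell-1-a)}$, which is at most $n^{-1-\gamma/2}$ because $(\ell-1-a)\log a=(1-o(1))\ell\log\lambda$. The expected number of repeated positions is thus at most $n^{1-\gamma/2}$, and at least half of $\mathcal F$ has at most twice that many.

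For such a string, write down its first $\ell-1$ characters and, for each repeated $i\le n-\ell+1$, the pair $(i,S[i+\ell-1])$. This takes $o(n\log\lambda)$ bits. Together with the encoding it determines $S$ from left to right, since for an unrepeated $i$ only one length-$\ell$ substring begins with $S[i..i+\ell-2]$. So some encoding has at least $\log|\mathcal F|-o(n\log\lambda)$ bits.
\end{proof}

For arbitrary alphabets the threshold is $\ell\sim\log n/\log\log n$. For $\ell=\log^cn$ with $c\ge1$ the bound is $(c-o(1))n\log\log n$ bits, against the $(c+\varepsilon)n\log\log n$ of Theorem~\ref{thm:main}.

\section{Conclusion}

Over an arbitrary alphabet, and for every bound $\ell$ on the pattern length, $(1+\varepsilon)n\log\ell+\Oh{n}$ bits suffice to count order-preserving occurrences and locate one in $\Oh{m}$ time. Above the threshold of Theorem~\ref{thm:lower}, the leading constant cannot be lowered below $1$.

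The strongest statement one could hope for is $(1+o(1))n\log\lambda$ bits with $\Oh{m+\occ}$ time for all parameters. We fall short of it in three ways. For polylogarithmic $\lambda$ we obtain either $1+\varepsilon$ with $\Oh{m}$ time or $1+o(1)$ with an additive polylogarithmic term. For $\sigma<\ell$ with $\sigma=\log^{o(1)}n$, our succinct index always has that additive term. Finally, listing takes polylogarithmic time per occurrence in succinct space, with a large exponent, and $\Oh{\log_\lambda^\delta n}$ time in the space of Theorem~\ref{thm:report}. Kempa and Kociumaka~\cite{KK} have shown that constant-time access to an ordinary suffix array of a binary text is impossible in $\Oh{n}$ bits. Their result does not rule out $\Oh{m+\occ}$ reporting, but it suggests that reading $R$ one entry at a time will not achieve it.

\end{document}
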